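\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tgh}{th}

\begin{document}

\begin{center}
{\Large\bf A short proof of the high-temperature asymptotics of the\\[.5ex]
transverse dynamical correlation function of the XX chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the formula of G\"ohmann, Kozlowski and Suzuki
for the high-temperature behaviour of the transverse two-point function
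of the XX chain at fixed distance $m$ and fixed time. Starting from the
finite periodic chain, we write the correlation function in terms of a
Fredholm determinant on the lattice. Two explicit factors reduce the
operator at infinite temperature to a projection. The leading term can
then be read off. It is a Gaussian times an $m\times m$ Toeplitz
determinant of modified Bessel functions, and the Christoffel-Darboux
identity turns it into the known expression. The proof uses neither form
factors nor a Riemann-Hilbert problem and works for every real magnetic
field.
\end{abstract}

\section{Introduction}
We consider $L$ spins $\frac12$ on a ring, governed by the XX Hamiltonian
\begin{equation}
 H_L = J\sum_{j=1}^L\bigl(\sigma_{j-1}^x\sigma_j^x+\sigma_{j-1}^y\sigma_j^y\bigr)
       -\frac h2\sum_{j=1}^L\sigma_j^z ,
\end{equation}
where $J>0$ and $h\in{\mathbb R}$. Our subject is the behaviour of
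\begin{equation}\label{defcorr}
 \bigl\langle\sigma_1^-\sigma_{m+1}^+(t)\bigr\rangle_T
 =\lim_{L\to\infty}
 \frac{\tr\{\re^{-H_L/T}\sigma_1^-\re^{\ri H_Lt}\sigma_{m+1}^+\re^{-\ri H_Lt}\}}
      {\tr\{\re^{-H_L/T}\}},
 \qquad \sigma^\pm=\tfrac12(\sigma^x\pm\ri\sigma^y),
\end{equation}
for $T\to+\infty$ at fixed $m\ge0$ and $t$. Throughout we write
\begin{equation}
 \tau=-4J\Bigl(t-\frac{\ri}{2T}\Bigr),\qquad c=\frac{h}{4J}.
\end{equation}

At infinite temperature the auto-correlation function is a Gaussian in
time, up to a phase. This is due to Brandt and Jacoby \cite{BrJa76}, who
used the Szeg\H o theorem, and to Capel and Perk \cite{CaPe77}.
Expansions in $1/T$ for $m\le2$ and $h=0$ followed in \cite{PeCa77}.
A Fredholm determinant formula valid at all temperatures was found by
Colomo et al.\ \cite{CIKT92} and was applied to the long-time,
large-distance regime by Its et al.\ \cite{IIKS93}.

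The high-temperature problem for general $m$ was solved by G\"ohmann,
Kozlowski and Suzuki. For $0<h<4J$ their main result
\cite[Theorem~3]{GKS} is
\begin{equation}\label{gks}
 \bigl\langle\sigma_1^-\sigma_{m+1}^+(t)\bigr\rangle_T
 =\frac12\Bigl(-\frac JT\Bigr)^m
 \exp\Bigl\{\ri c\tau-\frac{\tau^2}{4}+\int_0^\tau\rd\tau'\,u_m(\tau')\Bigr\}
 \frac{{\cal W}_m(\tau)}{{\cal W}_m(0)}\bigl(1+\cO(T^{-2})\bigr),
\end{equation}
where
\begin{equation}\label{defw}
 {\cal W}_m=Q_{m+1}(-\ri)P_m'(-\ri)-P_m(-\ri)Q_{m+1}'(-\ri).
\end{equation}
The $\tau$-dependent orthogonal polynomials $P_m$, $Q_{m+1}$ and the
function $u_m$ are recalled in Section~\ref{sec:poly}. The derivation in
\cite{GKS}, which is the only one known to us, takes the thermal form
factor series of \cite{GKKKS17} as its input. It passes through an
integrable integral operator, a matrix Riemann-Hilbert problem, several
transformations of that problem, a small-norm argument and a differential
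identity whose integration constant has to be determined separately.

Here we work directly with the definition (\ref{defcorr}). Let
\begin{equation}\label{defphi}
 \phi(w)=(w^2-2cw+1)\,\re^{-\frac{\ri\tau}{2}(w-1/w)}
        =\sum_{k\in{\mathbb Z}}\phi_kw^k,\qquad
 D_m(\tau)=\det_{j,k=1,\dots,m}(\phi_{j-k}),
\end{equation}
with $D_0=1$. We shall prove that
\begin{equation}\label{toeplitz}
 \bigl\langle\sigma_1^-\sigma_{m+1}^+(t)\bigr\rangle_T
 =\frac12\Bigl(-\frac JT\Bigr)^m\re^{\ri c\tau-\tau^2/4}
  \bigl(D_m(\tau)+\cO(T^{-2})\bigr)
\end{equation}
and that the leading terms in (\ref{gks}) and (\ref{toeplitz}) are equal.
The reason behind (\ref{toeplitz}) is that each of the two Jordan-Wigner
strings cuts the lattice into two halves. At $T=\infty$ the one-particle
operator which represents (\ref{defcorr}) connects only left half to left
half and right half to right half, and a Wiener-Hopf factorization removes
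its time dependence. What remains is a projection which annihilates the
$m+1$ sites between the cuts. The leading term is therefore given by first
order perturbation theory on these sites.

The tools are classical. We use the Jordan-Wigner transformation
\cite{LSM61} and the expression of Fermionic traces by determinants (see
e.g.\ \cite{Klich}). For finite open chains this combination was employed
by Rigol \cite{Rigol} in the static case and by Wang \cite{Wang} in the
dynamical case. Proposition~\ref{prop:fred} below is a version of such
formulae for the infinite chain and a real-space relative of the formula
of \cite{CIKT92}. The Gaussian arises from an identity of
Helton-Howe-Pincus type \cite{HeHo73,Ehrhardt}, as does the constant in
Widom's proof of the Szeg\H o theorem \cite{Widom}. We prove the versions
that we need. From \cite{GKS} we take only definitions.

Section~\ref{sec:fred} contains the determinant representation, and
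Section~\ref{sec:hight} its expansion in $1/T$. In Section~\ref{sec:poly}
we connect $D_m$ with the polynomials. The theorem is stated and proved in
Section~\ref{sec:main}, and Section~\ref{sec:concl} concludes. The appendix
shows that the determinants by which we divide vanish only at isolated
points.

\section{A Fredholm determinant on the lattice}\label{sec:fred}
Set $n=m+1$, $\beta=1/T$ and $s=t-\ri\beta/2$, so that $\tau=-4Js$. With
$a=\beta/2+\ri s$ and $b=\beta/2-\ri s$ the ratio in (\ref{defcorr}) is
\begin{equation}\label{defcl}
 C_L(\beta,s)=\frac{\tr\{\re^{-bH_L}\sigma_n^+\re^{-aH_L}\sigma_1^-\}}
                   {\tr\{\re^{-\beta H_L}\}} .
\end{equation}
From now on $\beta$ and $s$ are independent variables.

We use the following standard properties of $\det(1+A)$ for trace class
$A$ \cite[Chapter~IV]{GK}. It is multiplicative and invariant under
conjugation by bounded invertible operators. It is holomorphic in $A$ with
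respect to the trace norm $\|\cdot\|_1$, and
$\partial\ln\det(1+A)=\tr\{(\partial A)(1+A)^{-1}\}$ if $1+A$ is invertible.

\subsection{One-particle operators}
Let $e_j$ be the standard basis of $\ell^2({\mathbb Z})$, let
$E_{jk}=e_je_k^t$ be the matrix units, and let $U$ be the shift,
$Ue_j=e_{j+1}$. We denote by $\Pi_k^+$ and $\Pi_k^-$ the projections onto
the sites $j>k$ and $j\le k$, respectively, and set
\begin{equation}
 K=2J(U+U^{-1})-h,\qquad S_k=\Pi_k^+-\Pi_k^-,\qquad \Pi=\Pi_n^-\Pi_0^+ .
\end{equation}
Thus $\Pi$ projects onto the sites $1,\dots,n$, and
$\|K\|\le\kappa:=4J+|h|$. For $\lambda\in{\mathbb C}$ define
\begin{equation}\label{defv}
 V=\bigl(\re^{bK}+\re^{-aK}\bigr)^{-1}
   \bigl(S_n\re^{-aK}S_0-\re^{-aK}+\lambda E_{n1}\bigr).
\end{equation}
We have $S_nS_0=1-2\Pi$ and $S_0KS_0=K+R$, where $R=-4J(E_{01}+E_{10})$.
Hence, by Duhamel's formula,
\begin{equation}\label{duhamel}
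 S_n\re^{-aK}S_0-\re^{-aK}
 =-2\Pi\,\re^{-a(K+R)}-a\int_0^1\rd y\;\re^{-ya(K+R)}R\,\re^{-(1-y)aK}.
\end{equation}
The operators $\Pi$ and $R$ have finite rank, and
$\re^{bK}+\re^{-aK}=2\re^{-\ri sK}\ch(\beta K/2)$. It follows that $V$ is
of trace class for real $\beta$, and that it is holomorphic in trace norm
for $|\beta|<\pi/\kappa$ and $s,\lambda\in{\mathbb C}$.

Since $E_{n1}$ has rank one, all determinants below are affine in
$\lambda$. Their $\lambda$-derivative is the difference of the values at
$\lambda=1$ and $\lambda=0$.

\subsection{The thermodynamic limit}
\begin{proposition}\label{prop:fred}
For $\beta\in{\mathbb R}$ and $s\in{\mathbb C}$ the limit
$C=\lim_{L\to\infty}C_L$ exists, and
\begin{equation}\label{fred}
 C(\beta,s)=\partial_\lambda\det(1+V).
\end{equation}
In particular, $C$ extends holomorphically to $|\beta|<\pi/\kappa$,
$s\in{\mathbb C}$.
\end{proposition}
\begin{proof}
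Let $L>2n$ and label the sites of the ring by $-L/2<j\le L/2$. We identify
the state with up-spins at $j_1<\dots<j_N$ with
$e_{j_1}\wedge\dots\wedge e_{j_N}$. Let $\psi_j^\dagger$ be exterior
multiplication by $e_j$ from the left and $\psi_j$ its adjoint. For an
$L\times L$ matrix $A$ put
$\Gamma(A)\,v_1\wedge\dots\wedge v_N=Av_1\wedge\dots\wedge Av_N$. The map
$\Gamma$ is multiplicative. Expansion in principal minors and
multilinearity give
\begin{equation}\label{gamma}
 \tr\Gamma(A)=\det(1+A),\qquad
 \Gamma(A+\lambda E_{n1})=\Gamma(A)+\lambda\,\psi_n^\dagger\Gamma(A)\psi_1 .
\end{equation}
In this notation $\sigma_1^-=\Gamma(S_0)\psi_1$ and
$\sigma_n^+=\psi_n^\dagger\Gamma(S_n)$.

We drop the constant $hL/2$ from $H_L$, as it cancels in (\ref{defcl}).
A particle hopping across the bond that closes the ring is moved past the
$N-1$ other factors of the wedge product. Therefore
$\re^{-aH_L}=\Gamma(\re^{-aK_\eta})$ on the states with
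$(-1)^{N-1}=\eta$. Here $K_\eta$ is the restriction of $K$ to the $L$
sites, supplemented by the entries $2J\eta$ on the closing bond. The
projector onto these states is $\frac12\bigl(1-\eta\Gamma(-1)\bigr)$, and
on them (\ref{gamma}) gives
\begin{equation}
 \re^{-bH_L}\sigma_n^+\re^{-aH_L}\sigma_1^-=\partial_\lambda\Gamma(A_\eta),
 \qquad
 A_\eta=\re^{-bK_\eta}\bigl(S_n\re^{-aK_{-\eta}}S_0+\lambda E_{n1}\bigr).
\end{equation}
Define $V_\eta$ by
$A_\eta=\re^{-\beta K_\eta}+(1+\re^{-\beta K_\eta})V_\eta$, and let
$Z_\eta=\det(1+\re^{-\beta K_\eta})>0$ and
$\Theta_\eta=\tgh(\beta K_\eta/2)$. Taking traces we obtain
\begin{equation}\label{finite}
 C_L=\frac{\sum_{\eta=\pm1}Z_\eta\,\partial_\lambda
           \bigl[\det(1+V_\eta)-\eta\det(\Theta_\eta-V_\eta)\bigr]}
          {\sum_{\eta=\pm1}Z_\eta\bigl[1-\eta\det\Theta_\eta\bigr]} .
\end{equation}

Conjugation by $S_0$ changes the sign on the bond $(0,1)$ and on the
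closing bond, so $S_0K_{-\eta}S_0=K_\eta+R$. Hence $V_\eta$ is obtained by
inserting (\ref{duhamel}) into (\ref{defv}) and then replacing $K$ by
$K_\eta$. Extended by zero to $\ell^2({\mathbb Z})$, the $K_\eta$ are
self-adjoint, bounded by $\kappa$ and strongly convergent to $K$.
Continuous functions of $K_\eta$ or $K_\eta+R$, and their adjoints,
therefore converge strongly as well. Every term of $V_\eta$ contains one of
the fixed finite-rank factors $\Pi$, $R$, $E_{n1}$. Using dominated
convergence for the integral we conclude that $\|V_\eta-V\|_1\to0$, whence
$\det(1+V_\eta)\to\det(1+V)$ for both values of $\eta$.

Finally, the inequality between the geometric and arithmetic means of the
singular values yields
\begin{equation}
 |\det(\Theta_\eta-V_\eta)|
 \le\bigl(\tgh(|\beta|\kappa/2)+\|V_\eta\|_1/L\bigr)^L\longrightarrow0 ,
\end{equation}
and likewise $\det\Theta_\eta\to0$. The weights $Z_\eta$ are positive, so
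(\ref{finite}) tends to (\ref{fred}).
\end{proof}

The following symmetry will spare us the calculation of the first
correction.
\begin{lemma}\label{lem:parity}
$C(-\beta,s)=(-1)^mC(\beta,s)$.
\end{lemma}
\begin{proof}
Let $L$ be even. Conjugate by
$\prod_{j\ \rm even}\sigma_j^x\prod_{j\ \rm odd}\sigma_j^y$ and then
reflect the ring by $j\mapsto n+1-j$. This maps $H_L\mapsto-H_L$,
$\sigma_n^+\mapsto(-1)^n\sigma_1^-$ and $\sigma_1^-\mapsto-\sigma_n^+$.
Thus the denominator in (\ref{defcl}) is even in $\beta$, and the numerator
equals $(-1)^m\tr\{\re^{aH_L}\sigma_n^+\re^{bH_L}\sigma_1^-\}$. It remains
to note that $\beta\mapsto-\beta$ sends $(a,b)$ to $(-b,-a)$.
\end{proof}

\section{High-temperature analysis of the determinant}\label{sec:hight}
\subsection{Wiener-Hopf factors and the Gaussian}
Put $z=\ri\tau/2$ and $W=\re^{z(U+U^{-1})}$, so that
$\re^{-\ri sK}=\re^{-\ri c\tau}W$. We introduce the shift towards the cut
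at $n$ and the shift away from the cut at $0$,
\begin{equation}
 X=\Pi_n^+U^{-1}+\Pi_n^-U,\qquad Y=U\Pi_0^++U^{-1}\Pi_0^- .
\end{equation}
Explicitly,
\begin{equation}\label{xy}
 Xe_j=\begin{cases}e_{j+1}&j\le n-1,\\ 0&j=n,\,n+1,\\ e_{j-1}&j\ge n+2,\end{cases}
 \qquad
 Ye_j=\begin{cases}e_{j-1}&j\le0,\\ e_{j+1}&j\ge1.\end{cases}
\end{equation}
The operator $Y$ leaves the range of $\Pi_0^\pm$ invariant and acts on it
as $U^{\pm1}$. The same holds for $X^t$ and $\Pi_n^\pm$. Moreover
$Xe_n=0$ and $e_1^tY=0$. Consequently
\begin{equation}\label{wh}
 \re^{-zX}\Pi_n^\pm=\Pi_n^\pm\re^{-zU^{\mp1}},\qquad
 \Pi_0^\pm\re^{-zY}=\re^{-zU^{\pm1}}\Pi_0^\pm,\qquad
 \re^{-zX}E_{n1}\re^{-zY}=E_{n1}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\Omega=W^{-1}\re^{zX}\re^{zY}$. Then $\Omega-1$ is of trace class, and
$\det\Omega=\re^{z^2}=\re^{-\tau^2/4}$.
\end{lemma}
\begin{proof}
Differentiation gives
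\begin{equation}\label{domega}
 (\partial_z\Omega)\Omega^{-1}
 =W^{-1}\Bigl(X+Y-U-U^{-1}+\int_0^z\rd y\;\re^{yX}[X,Y]\re^{-yX}\Bigr)W .
\end{equation}
By (\ref{xy}) the operator $X+Y-U-U^{-1}$ has finitely many non-zero
entries, none of them on the diagonal. Further, $XYe_j=e_j$ unless
$1\le j\le n$, and $YXe_j=e_j$ unless $0\le j\le n+1$. In the excepted
cases the diagonal entries vanish. So $[X,Y]$ has finite rank and trace
$2$, and (\ref{domega}) is of trace class with trace $2z$. Both claims
follow by integration from $z=0$, where $\Omega=1$.
\end{proof}

\subsection{The leading Taylor coefficient}
\begin{proposition}\label{prop:lead}
For fixed $\tau\in{\mathbb C}$ and $\beta\to0$,
\begin{equation}
 C(\beta,s)=\tfrac12(-J\beta)^m\,\re^{\ri c\tau-\tau^2/4}D_m(\tau)
            +\cO(\beta^{m+1}).
\end{equation}
\end{proposition}
\begin{proof}
Set $\lambda=\beta\mu\,\re^{-\ri c\tau}$, where $\mu\in\{0,1\}$. Then
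(\ref{defv}) reads
\begin{align}
 W(1+V)&=\frac{1}{2\ch(\beta K/2)}
   \bigl(\re^{\beta K/2}W+S_n\re^{-\beta K/2}WS_0+\beta\mu E_{n1}\bigr)\notag\\
 &=\sum_\pm\Pi_n^\pm W\Pi_0^\pm
   +\frac\beta2\Bigl(\sum_\pm\Pi_n^\mp KW\Pi_0^\pm+\mu E_{n1}\Bigr)
   +\cO(\beta^2).
\end{align}
Since $V$ is holomorphic in trace norm, the first order term is of trace
class and the remainder is $\cO(\beta^2)$ in that norm. Let
$B=\re^{-zX}W(1+V)\re^{-zY}$. Using (\ref{wh}) and
$\sum_\pm\Pi_n^\pm\Pi_0^\pm=1-\Pi$ we find
\begin{equation}\label{bexp}
 B=1-\Pi+\frac\beta2B_1+\cO(\beta^2),\qquad
 B_1=\sum_\pm\Pi_n^\mp K\re^{\mp z(U-U^{-1})}\Pi_0^\pm+\mu E_{n1}.
\end{equation}
As $1+V=\Omega\,\re^{-zY}B\,\re^{zY}$, Lemma~\ref{lem:gauss} shows that
$B-1$ is of trace class and that $\det(1+V)=\re^{-\tau^2/4}\det B$.

Now divide the rows $1,\dots,n$ of $B$ by $\beta/2$. The result is
$1-\Pi+\Pi B_1+\cO(\beta)$ in trace norm. At $\beta=0$ this operator is
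block triangular, its diagonal blocks being the identity and $\Pi B_1\Pi$.
Only the upper sign in the sum in (\ref{bexp}) contributes to the latter,
and $K\re^{-z(U-U^{-1})}=2JU^{-1}\phi(U)$ by (\ref{defphi}). Thus
\begin{equation}
 \det(1+V)=\re^{-\tau^2/4}\Bigl(\frac\beta2\Bigr)^{m+1}
 \Bigl[\det_{j,k=1,\dots,n}\bigl(2J\phi_{j-k+1}+\mu\,\delta_{jn}\delta_{k1}\bigr)
       +\cO(\beta)\Bigr].
\end{equation}
The coefficient of $\mu$ in the finite determinant is the cofactor of the
lower left entry, which equals $(-2J)^mD_m(\tau)$. The claim follows,
because $C=\beta^{-1}\re^{\ri c\tau}\det(1+V)\big|_{\mu=0}^{\mu=1}$ by
(\ref{fred}).
\end{proof}

\section{Expressing the Toeplitz determinant in terms of orthogonal
polynomials}\label{sec:poly}
We first recall the functions that appear in (\ref{gks}). For a Laurent
polynomial $g$ let
\begin{equation}\label{defl}
 \cL[g]=\oint_{|w|=2}\frac{\rd w}{2\pi\ri}\,\frac{\phi(w)\,g(w)}{w^m(w+\ri)^2}.
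\end{equation}
The polynomials $P=P_m$ and $Q=Q_{m+1}$ are monic of degrees $m$ and $m+1$.
Each is orthogonal to all polynomials of lower degree with respect to the
bilinear form $(f,g)\mapsto\cL[fg]$. Let $c_m^{(m-1)}$ be the coefficient
of $w^{m-1}$ in $P$ (zero if $m=0$) and let $\gamma_m^{-1}=\cL[w^mP]$. Then
\begin{equation}\label{defu}
 u_m=\frac\ri2\Bigl[c_m^{(m-1)}
 -\gamma_m\bigl\{\cL[P/w]\bigl(P(0)-Q'(0)\bigr)+\cL[Q/w]\,P'(0)\bigr\}\Bigr].
\end{equation}
The functional in \cite[Appendix~B.1]{GKS} is
$-\ri c^{-1}\re^{\ri c\tau}\cL$, and its values on $P/w$ and $Q/w$ are
called $F_m(0)$ and $G_{m+1}(0)$ there. The scalar factor has no effect on
$P$, $Q$ or $u_m$.

Let $G_k=\bigl(\cL[w^{j+l}]\bigr)_{j,l=0}^{k-1}$ and $\Delta_k=\det G_k$,
with $\Delta_0=1$. We call $\tau$ \emph{regular} if
$\Delta_m\Delta_{m+1}\ne0$. For such $\tau$ the polynomials exist and are
unique, and $\gamma_m=\Delta_m/\Delta_{m+1}$. The point $\tau=0$ is regular
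by Lemma~\ref{lem:reg} in the appendix. Since the $\Delta_k$ are entire,
the non-regular points form a discrete set.

\begin{proposition}\label{prop:poly}
For regular $\tau$,
\begin{equation}\label{twoids}
 {\cal W}_m=-(-1)^{m(m-1)/2}\,\frac{D_m}{\Delta_m},\qquad
 u_m=\partial_\tau\ln\Delta_m .
\end{equation}
Hence, for any path of integration through regular points,
\begin{equation}\label{dictionary}
 \exp\Bigl\{\int_0^\tau\rd\tau'\,u_m(\tau')\Bigr\}
 \frac{{\cal W}_m(\tau)}{{\cal W}_m(0)}=D_m(\tau).
\end{equation}
\end{proposition}
\begin{proof}
Consider the Christoffel-Darboux kernel (cf.\ \cite{Szego})
\begin{equation}
 k(w,y)=\gamma_m\frac{Q(w)P(y)-P(w)Q(y)}{w-y}=\gamma_mP(y)\,w^m+\dots .
\end{equation}
If $\deg g\le m$, the quotient $(g(w)-g(y))/(w-y)$ is orthogonal to $P$ and
$Q$, so that $\cL[k(\cdot,y)g]=g(y)\cL[k(\cdot,y)]$. The choice $g=P$ shows
that $\cL[k(\cdot,y)]=1$. Thus $k$ reproduces the polynomials of degree at
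most $m$. For any basis $g_0,\dots,g_m$ of these polynomials, with Gram
matrix $G$, this means that
\begin{equation}\label{gram}
 k(w,y)=\sum_{j,l=0}^mg_j(w)\,(G^{-1})_{jl}\,g_l(y).
\end{equation}

First take the basis $1,\,(w+\ri),\,(w+\ri)w,\dots,(w+\ri)w^{m-1}$. Its
Gram determinant is $\Delta_{m+1}$, and only its first element is non-zero
at $-\ri$. Moreover $\cL[(w+\ri)^2w^{j+l}]=\phi_{m-1-j-l}$. By
(\ref{defw}), (\ref{gram}) and Cramer's rule,
\begin{equation}
 -\gamma_m{\cal W}_m=k(-\ri,-\ri)
 =\frac{1}{\Delta_{m+1}}\det_{j,l=0,\dots,m-1}(\phi_{m-1-j-l}).
\end{equation}
Reversing the order of the rows we obtain the first identity in
(\ref{twoids}).

Next take the basis $1,w,\dots,w^{m-1},P$, whose Gram matrix is
$G_m\oplus\gamma_m^{-1}$. For $y=w$ equation (\ref{gram}) becomes
\begin{equation}\label{rho}
 \rho(w):=\sum_{j,l=0}^{m-1}(G_m^{-1})_{jl}\,w^{j+l}
 =-\gamma_m\bigl\{P\,(P-Q')+Q\,P'\bigr\}(w).
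\end{equation}
Since $\partial_\tau\phi=-\frac\ri2(w-1/w)\phi$, we have
\begin{equation}\label{jacobi}
 \partial_\tau\ln\Delta_m=\tr\{G_m^{-1}\partial_\tau G_m\}
 =\frac\ri2\bigl(-\cL[w\rho]+\cL[\rho/w]\bigr).
\end{equation}
By the definition of $\rho$, the number $\cL[w\rho]$ is the trace of
multiplication by $w$, followed by orthogonal projection, on the
polynomials of degree less than $m$. This map is multiplication by $w$
modulo $P$, and its trace is $-c_m^{(m-1)}$. To compute $\cL[\rho/w]$ we use
the right hand side of (\ref{rho}). For $\deg g\le m$ orthogonality gives
$\cL[Pg/w]=\cL[P/w]\,g(0)$ and $\cL[Qg/w]=\cL[Q/w]\,g(0)$. With $g=P-Q'$
and $g=P'$, respectively, (\ref{jacobi}) turns into (\ref{defu}).

At $\tau=0$ the matrix $(\phi_{j-k})$ is triangular with unit diagonal.
So $D_m(0)=1$, and (\ref{dictionary}) follows from (\ref{twoids}).
\end{proof}

\section{The asymptotic formula for the correlation function}\label{sec:main}
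\begin{theorem}\label{th:main}
Let $J>0$, $h\in{\mathbb R}$ and $m\ge0$, and let $T\to+\infty$.
\begin{enumerate}
\item[(i)] Equation (\ref{toeplitz}) holds uniformly for $t$ in compact
subsets of ${\mathbb C}$.
\item[(ii)] Equation (\ref{gks}), with ${\cal W}_m$ and $u_m$ given by
(\ref{defw}) and (\ref{defu}), holds for every $t\in{\mathbb C}$ such that
$D_m(-4Jt)\ne0$. If $h\ne0$, and in particular if $0<h<4J$, this excludes
at most finitely many $t$ in any strip of finite width around the real axis.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:fred} the correlation function equals
$C(1/T,s)$, and $C$ is holomorphic for $|\beta|<\pi/\kappa$,
$s\in{\mathbb C}$. Proposition~\ref{prop:lead} determines its Taylor
coefficients in $\beta$ up to order $m$. The coefficient of order $m+1$
vanishes by Lemma~\ref{lem:parity}. Cauchy's estimates bound the remainder
by $\cO(\beta^{m+2})$, uniformly for bounded $s$. Since
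$s=t-\ri/(2T)$ stays bounded with $t$, this proves (i).

If $D_m(-4Jt)\ne0$, then $D_m(\tau)$ is bounded away from zero for large
$T$ and can be taken out of the bracket in (\ref{toeplitz}). The point
$\tau=-4Jt+2\ri J/T$ is regular for large $T$, because the non-regular
points have no finite accumulation point. Now (\ref{dictionary}) gives
(\ref{gks}). The last assertion is Lemma~\ref{lem:zeros} in the appendix.
\end{proof}

\begin{remark}
The condition in (ii) says that the leading term does not vanish. It is
implicit in \cite{GKS} as well. There the Riemann-Hilbert problem is solved
near the real axis up to finitely many exceptional times, and the factor
containing ${\cal W}_m$ is obtained with an additive error, which is then
written as a relative one. Part (i) has no exceptional times. By
(\ref{dictionary}) the singularities of the individual factors in
(\ref{gks}) cancel in the product.
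\end{remark}

\begin{corollary}
In terms of modified Bessel functions the determinant in (\ref{toeplitz})
is
\begin{equation}\label{bessel}
 D_m(\tau)=\Bigl(\frac2\tau\Bigr)^m
 \det_{j,k=1,\dots,m}\bigl[(k-j+1-\ri c\tau)\,I_{k-j+1}(\tau)\bigr].
\end{equation}
\end{corollary}
\begin{proof}
We have $\re^{-\frac{\ri\tau}2(w-1/w)}=\sum_kI_k(\tau)(-\ri w)^k$,
$I_{-k}=I_k$ and $I_{k-1}-I_{k+1}=2kI_k/\tau$. Hence
$\phi_k=(-\ri)^k\frac2\tau(1-k-\ri c\tau)I_{1-k}(\tau)$. The powers of
$-\ri$ cancel in the determinant.
\end{proof}

For $m=0$ equation (\ref{toeplitz}) contains the Brandt-Jacoby limit
$\frac12\re^{-\ri ht-4J^2t^2}$. The next two cases are
\begin{equation}
 D_1=\frac2\tau(1-\ri c\tau)I_1,\qquad
 D_2=\frac4{\tau^2}\bigl[(1-\ri c\tau)^2I_1^2+\ri c\tau(2-\ri c\tau)I_0I_2\bigr],
\end{equation}
where $I_k=I_k(\tau)$. They agree with the correlation functions listed in
\cite[Appendix~C]{GKS}.

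\section{Conclusions}\label{sec:concl}
The high-temperature formula of \cite{GKS} follows from the Fermionic trace
formula, one explicit factorization and an expansion to first order in
$1/T$. The power $T^{-m}$ reflects the size of a minor located between the
two spins, and the Gaussian comes from $\tr[X,Y]=2$. A symmetry of the
finite ring explains why there is no correction of relative order $1/T$
once $t$ is replaced by $t-\ri/(2T)$. The argument also removes the
restriction on the magnetic field and gives the closed form (\ref{bessel})
for all $m$. It relies on free Fermions, and its error estimate is not
uniform in $m$ or for unbounded times.

\appendix
\section{Zeros of the determinants}
\begin{lemma}\label{lem:reg}
For real $c$ neither $\Delta_m$ nor $\Delta_{m+1}$ vanishes at $\tau=0$.
\end{lemma}
\begin{proof}
Let $\omega(w)=(w^2-2cw+1)/(w+\ri)^2$. At $\tau=0$ the number $\cL[g]$ is
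the coefficient of $w^{-1}$ in the expansion of $w^{-m}\omega g$ at
infinity. Thus $\cL[w^k]$ is $0$ for $k<m-1$ and $1$ for $k=m-1$, whence
$\Delta_m=\pm1$. Expand $1/\omega=\sum_{k\ge0}r_kw^{-k}$ at infinity. The
monic polynomial $p=\sum_{k=0}^mr_kw^{m-k}$ satisfies
\begin{equation}
 w^{-m}\omega(w)p(w)=1-r_{m+1}w^{-m-1}+\cO(w^{-m-2}).
\end{equation}
Therefore $p=P_m$ and $\Delta_{m+1}/\Delta_m=\cL[w^mP_m]=-r_{m+1}$. Let
${\sf T}_k$ be the Chebyshev polynomials of the first kind, so that
${\sf T}_k'/k$ are those of the second kind. With $v=1/w$ their generating
functions give
\begin{equation}
 \frac1\omega=\frac{1-v^2+2\ri v}{1-2cv+v^2}
 =1+2\sum_{k\ge1}\Bigl({\sf T}_k(c)+\frac\ri k{\sf T}_k'(c)\Bigr)v^k .
\end{equation}
As ${\sf T}_{m+1}$ is real and has only simple zeros, $r_{m+1}\ne0$.
\end{proof}

\begin{lemma}\label{lem:zeros}
For real $c\ne0$ the function $D_m$ has finitely many zeros in every strip
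$|{\rm Im}\,\tau|\le y_0$.
\end{lemma}
\begin{proof}
Let $m\ge1$, $\tau=x+\ri y$ and $w_j=\re^{\ri p_j}$. Heine's formula for
Toeplitz determinants states that
\begin{equation}
 D_m(\tau)=\frac1{m!}\int_{[-\pi,\pi]^m}\frac{\rd^mp}{(2\pi)^m}
 \prod_{j<k}|w_j-w_k|^2\prod_{j=1}^m(w_j^2-2cw_j+1)\,\re^{\tau\sin p_j}.
\end{equation}
Let $Z(x)>0$ be the same expression with the last product replaced by
$\prod_j\re^{x\sin p_j}$. The measure $\prod_{j<k}|w_j-w_k|^2\,\rd^mp$
gives positive mass to every non-empty open set. For $x\to\pm\infty$ the
probability measure defined by the integrand of $Z(x)$ therefore
concentrates at the unique maximum $w_1=\dots=w_m=\pm\ri$ of
$x\sum_j\sin p_j$. It follows that
$D_m(\tau)/Z(x)\to(\mp2\ri c\,\re^{\pm\ri y})^m\ne0$, uniformly for
$|y|\le y_0$. The zeros of the entire function $D_m$ in the strip thus lie
in a compact set and are finite in number.
\end{proof}

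\end{document}
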